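\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BV}{\mathbb{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\bt}{\bar t}
\newcommand{\ve}{\varepsilon}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Factorization of $\gl_N$-invariant Bethe vectors}
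\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We study $\gl_N$-invariant integrable models by the nested algebraic Bethe ansatz. We write an on-shell Bethe vector as one ordered product of twisted Sklyanin operators of the subalgebras $\gl_N\supset\gl_{N-1}\supset\dots$ and of their inverses, whenever these inverses exist. The formula includes the normalization. It holds for every $N$ and, in particular, in every finite-dimensional highest weight representation.
\end{abstract}

\section{Introduction}

Gromov, Levkovich-Maslyuk and Sizov \cite{GLMS} conjectured that the eigenvectors of a $\gl_N$-invariant spin chain can be created by a single operator, the one whose zeros are the separated variables. The simplest instance is $N=2$. Let $B(u)$ and $\widetilde B(u)$ be the upper right entries of a monodromy matrix $T(u)$ and of its twist
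\begin{equation}\label{twist}
\widetilde T(u)=\kappa T(u)\kappa^{-1},\qquad \det\kappa=1 .
\end{equation}
Belliard and Slavnov \cite{BS} proved that on solutions of the Bethe equations
\begin{equation}\label{gl2}
\widetilde B(u_1)\cdots\widetilde B(u_n)\vac=\kappa_{11}^{2n}\,B(u_1)\cdots B(u_n)\vac
\end{equation}
in any $\gl_2$-invariant model with a vacuum vector $\vac$.

For $N>2$ the entry $B(u)$ is replaced by the Sklyanin operator $\cB(u)$, a polynomial of degree $N(N-1)/2$ in the entries of $T$ \cite{Skl,Smi,GLMS}. A nested Bethe vector $\BV(\bt)$ now depends on $N-1$ sets of parameters $\bt^1,\dots,\bt^{N-1}$. The conjecture of \cite{GLMS} says that on-shell
\begin{equation}\label{conj}
\widetilde\cB(\bt^1)\vac\propto\BV(\bt),
\end{equation}
where a set in the argument means the product over this set.

Liashyk and Slavnov \cite{LS} proved \eqref{conj}, with its coefficient, for $N=3$, a special twist, and models in which $T_{23}(u)$ acts on $\vac$ as a constant. Ryan and Volin \cite{RV1}, building on \cite{MN}, proved by separation of variables (SoV) that the left hand side is an eigenvector for all $N$, for generic spin chains in symmetric representations; see \cite{GLMR} for their non-compact analogues. For other representations \eqref{conj} is not expected to hold in general \cite{LM}. The strongest substitute known to us is that of \cite{RV2}. It treats tensor products of arbitrary finite-dimensional evaluation representations with generic inhomogeneities, and builds eigenvectors from determinants of Baxter functions taken at the operator zeros of $\cB$.

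In this paper we find the form that \eqref{gl2} takes for arbitrary rank and beyond symmetric representations. Let $\xi$ be the last column of $\kappa^{-1}$. Let $\cB^\xi_k$ be the twisted Sklyanin operator of the block $(T_{ij})_{i,j\ge k}$, so that $\cB^\xi_1=\widetilde\cB$ and $\cB_N^\xi=\xi_N$. We prove that on-shell
\begin{equation}\label{main}
\BV(\bt)=\cX_1\cX_2\cdots\cX_N\vac,\qquad
\cX_k=\frac{\cB^\xi_k(\bt^{k})\;\cB^\xi_k(\bt^{k-2}-c)}{\cB^\xi_k(\bt^{k-1})\;\cB^\xi_k(\bt^{k-1}-c)} .
\end{equation}
Here $c$ is the constant of the $R$-matrix, and $\bt^k=\emptyset$ unless $1\le k\le N-1$. Apart from the usual regularity of the Bethe parameters, there are two hypotheses. The entries $T_{ij}$ with $i,j\ge2$ must generate a finite-dimensional space from $\vac$, and the denominators must be invertible on the spaces where they act. The model need not be a spin chain. If it is one, its inhomogeneities need not be generic.

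For $N=2$ formula \eqref{main} is \eqref{gl2}. For $N=3$ and $\kappa=1$ it reads
\begin{equation}
\BV(\bu,\bar v)=\cB(\bu)\,\frac{T_{23}(\bar v)}{T_{23}(\bu)\,T_{23}(\bu-c)}\,\vac,
\end{equation}
which reduces to the result of \cite{LS} when $T_{23}(u)$ acts on $\vac$ as a constant. In symmetric representations $\cX_2,\dots,\cX_N$ are numbers, and we obtain \eqref{conj} for all $N$ with an explicit coefficient.

Section~\ref{S-NABA} recalls the nested Bethe ansatz, and section~\ref{S-Skl} introduces the Sklyanin operator. In section~\ref{S-MA} we compute its multiple action off-shell. Section~\ref{S-Tw} deals with the twist. Formula \eqref{main} is stated precisely and proved in section~\ref{S-Fac}. Two technical proofs are given in the appendices.

\section{Nested algebraic Bethe ansatz}\label{S-NABA}

Except for lemma~\ref{L-sep}, the material of this section is standard \cite{KR,Sla,Mol}. Let $V=\mathbb C^N$ have the basis $e_1,\dots,e_N$, and let $V'$ be the span of $e_2,\dots,e_N$. We put
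\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad R(u,v)=1+g(u,v)P,
\end{equation}
where $P$ is the permutation in $V\otimes V$ or in $V'\otimes V'$. A monodromy matrix $T(u)$ has entries acting in a space $\cH$ and obeys $R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v)$. In components,
\begin{equation}\label{RTT}
\begin{aligned}
[T_{ij}(u),T_{kl}(v)]&=g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr)\\
&=g(u,v)\bigl(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\bigr).
\end{aligned}
\end{equation}
The entries are meromorphic in $u$. It is understood that their products can be differentiated by the Leibniz rule, and that invariant subspaces are also invariant under their derivatives. Both properties are automatic for rational $T(u)$.

The vacuum vector satisfies $T_{ij}(u)\vac=\delta_{ij}\lambda_j(u)\vac$ for $i\ge j$, where $\lambda_j\not\equiv0$. Let $\cH_k$ be the space generated from $\vac$ by the entries $T_{ij}$ with $i,j\ge k$. The second line of \eqref{RTT} gives, by induction on the number of entries applied to $\vac$,
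\begin{equation}\label{Hk}
T_{ij}(u)\phi=\delta_{ij}\lambda_j(u)\phi,\qquad \phi\in\cH_k,\quad j<k,\quad i\ge j .
\end{equation}
We assume that the entries with $i,j\ge2$ have no poles on $\cH_2$. If $\dim\cH_2<\infty$, or if $T$ is rational, this is achieved by multiplying $T(u)$ by a scalar function.

We shall use the fused matrices $T^{(k)}(u)$, whose auxiliary space is $\Lambda^kV$. Their entries are the quantum minors
\begin{equation}\label{minor}
\begin{aligned}
t^{i_1\dots i_k}_{j_1\dots j_k}(u)&=\sum_{\sigma}\sgn\sigma\;T_{i_1j_{\sigma(1)}}(u)\cdots T_{i_kj_{\sigma(k)}}(u-(k-1)c)\\
&=\sum_{\sigma}\sgn\sigma\;T_{i_{\sigma(1)}j_1}(u-(k-1)c)\cdots T_{i_{\sigma(k)}j_k}(u).
\end{aligned}
\end{equation}
These are antisymmetric in the upper and in the lower indices. Fusion is multiplicative for monodromy matrices with mutually commuting entries. The quantum determinant $T^{(N)}(u)$ is central and acts on $\vac$ as $\prod_j\lambda_j(u-(j-1)c)$. The minors of $R(u,v)$, viewed as a monodromy matrix, have a pole only at $u=v$.

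Let $\nabla(x\otimes y)=x\wedge y$ and $\Delta y=\sum_je_j\otimes\iota_jy$, where $\iota_j$ is the contraction with the $j$-th dual basis vector. Then $\nabla\Delta=k$ on $\Lambda^kV$. On $V\otimes\Lambda^lV$ we have $1-\Delta\nabla=\sum\se_{ij}\otimes\se_{ji}$, where $\se_{ij}$ are the generators of $\gl_N$. We label the factor $V$ by $0$. The two lines of \eqref{minor} give
\begin{equation}\label{F1}
\Delta\,T^{(l+1)}(u)=T_0(u)T^{(l)}(u-c)\,\Delta,\qquad T^{(l+1)}(u)\,\nabla=\nabla\,T^{(l)}(u-c)T_0(u).
\end{equation}
The fused $RTT$-relation is
\begin{equation}\label{F2}
L_l(v,u)T_0(v)T^{(l)}(u)=T^{(l)}(u)T_0(v)L_l(v,u),\qquad L_l(v,u)=1+\frac{c\,\sum\se_{ij}\otimes\se_{ji}}{v-u+(l-1)c}.
\end{equation}
With $\Pi_k=1-\frac1k\Delta\nabla$, two of its special cases are
\begin{align}
\Pi_k\,T_0(u)T^{(k)}(u)&=T^{(k)}(u)T_0(u)\,\Pi_k,\label{F3}\\
\Pi_{l+1}\,T_0(u)T^{(l)}(u-c)&=T^{(l)}(u-c)T_0(u)\,\Pi_{l+1}.\label{F4}
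\end{align}

Sets of parameters carry a bar: $\bu=\{u_1,\dots,u_n\}$ and $\bu_k=\bu\setminus u_k$. As in \cite{BS}, a function or a commuting family of operators evaluated on a set stands for the product over this set.

Let $A=T_{11}$, let $\bb=(T_{12},\dots,T_{1N})$, and let $D=(T_{ij})_{i,j\ge2}$. From \eqref{RTT},
\begin{equation}\label{exch}
\begin{aligned}
A(z)\bb_1(u)&=f(u,z)\bb_1(u)A(z)+g(z,u)\bb_1(z)A(u),\\
D_0(z)\bb_1(u)&=\bb_1(u)D_0(z)R_{01}(z,u)+g(u,z)\bb_1(z)D_0(u)P_{01},\\
f(u,v)\bb_1(u)\bb_2(v)&=\bb_2(v)\bb_1(u)R_{12}(u,v).
\end{aligned}
\end{equation}
We call $\Omega\subset\cH$ a {\it vacuum sector} with eigenvalue $a(u)$ if it is invariant under the entries of $D$ and $T_{i1}(u)=\delta_{i1}a(u)$ on $\Omega$. By \eqref{Hk}, $\cH_2$ is a vacuum sector with $a=\lambda_1$. The matrix
\begin{equation}\label{Dp}
D^{[p]}_0(z)=D_0(z)R_{01}(z,u_1)\cdots R_{0p}(z,u_p)
\end{equation}
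is a $\gl_{N-1}$-invariant monodromy matrix on $V'^{\otimes p}\otimes\Omega$. For $\Omega=\cH_2$ it has the vacuum vector $e_2^{\otimes p}\otimes\vac$ and the vacuum sector $e_2^{\otimes p}\otimes\cH_3$, with eigenvalue $\lambda_2(z)\prod_{j\le p}f(z,u_j)$. On this sector its entries with $i,j\ge3$ act as $T_{ij}(z)$.

Let $\#\bt^k=n_k$, and write $\bu=\bt^1$, $n=n_1$. The Bethe vector is defined recursively by
\begin{equation}\label{BV}
\BV(\bt)=\bb(\bu)F,\qquad \bb(\bu)=\bb_n(u_n)\cdots\bb_1(u_1),
\end{equation}
where $F\in V'^{\otimes n}\otimes\cH_2$ is the Bethe vector of $D^{[n]}$ with parameters $\bt^2,\dots,\bt^{N-1}$. For $N=1$ it is the vacuum vector. We call $\bt$ {\it admissible} if
\begin{equation}\label{adm}
t^k_i-t^k_j\ne0,\pm c\quad(i\ne j),\qquad\qquad t^{k+1}_i\ne t^k_j,
\end{equation}
and all minors of $T$ are regular at the points of $\bt^1$. The sets $\bt^2,\dots,\bt^{N-1}$ are then admissible for $D^{[n]}$.

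The vector \eqref{BV} is symmetric in each set $\bt^k$. It is called {\it on-shell} if, for $k=1,\dots,N-1$ and $t\in\bt^k$,
\begin{equation}\label{BE}
\lambda_k(t)\,f(\bt^k\setminus t,t)\,f(t,\bt^{k-1})=\lambda_{k+1}(t)\,f(t,\bt^k\setminus t)\,f(\bt^{k+1},t).
\end{equation}
In this case \cite{KR,Sla}
\begin{equation}\label{eig}
\tr T(z)\,\BV(\bt)=\tau(z)\BV(\bt),\qquad \tau(z)=\sum_{k=1}^N\lambda_k(z)f(z,\bt^{k-1})f(\bt^k,z),
\end{equation}
and $\tau(z)$ has no poles at the Bethe parameters.

Unwanted terms are usually found by a symmetry argument, which presupposes that different monomials in the creation operators are independent. This can fail in a given model. The next lemma allows us to use the argument anyway.

Let $Z=Z_1\sqcup\dots\sqcup Z_n$ be a finite set of regular points of $T$, and let $u_k\in Z_k$. A {\it monomial of type} $\mm=(m_1,\dots,m_n)$ is a vector
\begin{equation}
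\partial^{p_1}T_{1j_1}(w_1)\cdots\partial^{p_r}T_{1j_r}(w_r)\,\phi,\qquad \phi\in\Omega,\quad j_i\ge2,\quad p_i\ge0,\quad w_i\in Z,
\end{equation}
in which exactly $m_k$ of the arguments lie in $Z_k$. We denote the span of these vectors by $\cM_\mm$, and we set $\deg T_{ij}=\delta_{i1}-\delta_{j1}$.

\begin{lemma}\label{L-sep}
The matrix $T$ belongs to a family of monodromy matrices, all regular on $Z$ and all having the vacuum sector $\Omega$ with the same $a(u)$ and the same action of $D(u)$, with the following properties. Consider the direct product of their spaces, with $\Omega$ embedded diagonally. In this product:
\begin{itemize}
\item[(i)] The sum of the spaces $\cM_\mm$ is direct.
\item[(ii)] Let $X$ be a product of entries with arguments in $Z_k$. Let $\psi=T_{1j_1}(u_{k_1})\cdots T_{1j_r}(u_{k_r})\phi$ be a monomial of type $\mm'$, with $k,k_1,\dots,k_r$ distinct. Then $X\psi$ is a sum of monomials whose types satisfy $\sum_lm_l=r+\deg X$ and $m_l\le m'_l$ for $l\ne k$.
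\end{itemize}
\end{lemma}

The proof is given in appendix~\ref{A-sep}. An identity holds in the product exactly when it holds in every factor, and $\cH$ is one of the factors.

\section{Sklyanin operator}\label{S-Skl}

For $\xi\in V$ define operator-valued elements $\omega_k\in\Lambda^kV$ and an operator $\cB^\xi(u)$ by
\begin{equation}\label{omega}
\omega_1=\xi,\qquad \omega_{k+1}=\bigl(T^{(k)}(u)\,\omega_k\bigr)\wedge\xi,\qquad \omega_N=\cB^\xi(u)\;e_1\wedge\dots\wedge e_N .
\end{equation}
For a constant matrix $T$ this gives $\cB^\xi=\det(T^{N-1}\xi,\dots,T\xi,\xi)$. We omit the superscript when $\xi=e_N$. In components,
\begin{equation}\label{Bmin}
\cB(u)=\sum_{J_1,\dots,J_{N-2}}t^{1\dots N-1}_{J_{N-2},N}(u)\cdots t^{J_2}_{J_1,N}(u)\,t^{J_1}_{N}(u),
\end{equation}
where $J_k$ runs over the $k$-element subsets of $\{1,\dots,N-1\}$. Since \eqref{omega} is covariant, the operator \eqref{Bmin} of the twisted matrix \eqref{twist} is $\widetilde\cB=\cB^\xi$ with $\xi=\kappa^{-1}e_N$.

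We write $\cB^\xi_k(u)$ for the operator \eqref{omega} built from the block $(T_{ij})_{i,j\ge k}$ and the vector $(\xi_k,\dots,\xi_N)$. It preserves $\cH_k$ and has degree $N-k+1$ in $\xi$.

Let $\ve\psi=e_N\otimes\psi$. The sign $\equiv$ will mean equality modulo vectors whose first tensor factor is $e_N$. Let $\hat\cB(v)$ and $\check\cB(v)$ be the Sklyanin operators of $T_0(v)R_{01}(v,u)$ and of $R_{01}(v,u)T_0(v)$, respectively. They act in $V_1\otimes\cH$.

\begin{prop}\label{P-B}
The operators $\cB(u)$ and $\cB(v)$ commute, and the sum \eqref{Bmin} does not change if the order of the minors is reversed. Moreover,
\begin{equation}\label{inter}
\begin{aligned}
T_1(u)\hat\cB(v)&=\check\cB(v)T_1(u),&\qquad \check\cB(v)&\equiv f(v,u)\hat\cB(v),\\
\hat\cB(v)\,\ve&=f(v,u)^{N-1}\ve\,\cB(v),& \check\cB(v)\,\ve&=\ve\,\cB(v).
\end{aligned}
\end{equation}
\end{prop}

Commutativity is a known property \cite{Skl,Smi,GLMS}. The reversed order is the one used in \cite{GLMS,RV1,RV2}, so \eqref{Bmin} is the operator of those papers (with $\hbar=-c$ in \cite{RV1,RV2}). All the statements are derived from the $RTT$-relation in appendix~\ref{A-B}. In particular, the operators within each fraction $\cX_k$ commute.

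\section{Multiple action}\label{S-MA}

In this section $\Omega$ is any vacuum sector, and no Bethe equations are imposed. We put $M=N-1$ and $\sE y=y\wedge e_N$. For a complex number $\alpha$ define maps $G_l,Y_l:\Omega\to V'\otimes\Lambda^lV'\otimes\Omega$ by
\begin{equation}\label{Grec}
G_1=e_N\otimes e_N,\qquad Y_l=\Bigl(\alpha+\frac1l\,\Delta\nabla D_0(u)\Bigr)G_l,\qquad G_{l+1}=\sE\,D^{(l)}(u-c)\,Y_l ,
\end{equation}
where $\sE$ acts in the exterior factor. We identify $e_2\wedge\dots\wedge e_N$ with $1$ and regard $G_M$ as a map
\[
G(u,\alpha):\Omega\to V'\otimes\Omega .
\]
It depends only on the block $D$ and is polynomial in $\alpha$. Comparing \eqref{Grec} with \eqref{omega} gives its leading term:
\begin{equation}\label{Glead}
G(u,\alpha)=\alpha^{M-1}\,\ve\,\cB_2(u-c)+\text{lower powers of }\alpha .
\end{equation}

\begin{lemma}\label{L-G}
We have $\nabla G_l=0$ and $Y_l\equiv D_0(u)G_l$ for $l=1,\dots,M$. In particular,
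\begin{equation}\label{Geq}
\bigl(D_0(u)-\alpha\bigr)G(u,\alpha)\equiv0 .
\end{equation}
\end{lemma}

{\sl Proof}. For $l=1$ both statements follow from $\Delta\nabla=1-P$. Assume them for some $l<M$. The map $\nabla\sE=\sE\nabla$ kills the vectors with first factor $e_N$. Hence \eqref{F1} gives
\[
\nabla G_{l+1}=\sE\,\nabla D^{(l)}(u-c)D_0(u)G_l=\sE\,D^{(l+1)}(u)\nabla G_l=0 .
\]
Next, $\Delta\sE\equiv\sE\Delta$. Also $\Pi_{l+1}Y_l=\alpha G_l$, because $\nabla G_l=0$ and $\Pi_{l+1}\Delta=0$ on $\Lambda^{l+1}V'$. Using \eqref{F4} we find
\[
\Pi_{l+1}D_0(u)G_{l+1}\equiv\sE\,\Pi_{l+1}D_0(u)D^{(l)}(u-c)Y_l=\alpha\,\sE\,D^{(l)}(u-c)D_0(u)G_l\equiv\alpha\,G_{l+1}.
\]
This is the relation $Y_{l+1}\equiv D_0(u)G_{l+1}$. Finally, $\nabla$ vanishes on $V'\otimes\Lambda^MV'$. Therefore $Y_M=\alpha G_M$, which yields \eqref{Geq}. \qed

\begin{prop}\label{P-one}
For $\phi\in\Omega$ we have $\cB(u)\phi=\bb_0(u)\,G(u,a(u))\,\phi$.
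\end{prop}

{\sl Proof}. Put $\alpha=a(u)$ and $\Gamma_l=\frac1l\nabla D_0(u)+e_1\wedge\bb_0(u)$. We show by induction that
\begin{equation}\label{ind}
\omega_{l+1}\phi=\Gamma_l\,G_l\,\phi .
\end{equation}
For $l=1$ this is the definition of $\omega_2$, and for $l=M$ it is the proposition.

Let $k=l+1\le M$. Take $x\in\Lambda^kV'\otimes\Omega$, and $y\in V'\otimes\Lambda^lV'\otimes\Omega$ with $\nabla y=0$. We claim that
\begin{align}
T^{(k)}(u)\,x&=\Gamma_k\,D^{(l)}(u-c)\,\Delta x,\label{st1}\\
T^{(k)}(u)\bigl(e_1\wedge\bb_0(u)y\bigr)&=\alpha\,\Gamma_k\,D^{(l)}(u-c)\,y.\label{st2}
\end{align}
Write $T^{(k)}(u)x=D^{(k)}(u)x+e_1\wedge x'$. The $e_1$-component in the space $0$ of the first relation \eqref{F1} gives $x'=\bb_0(u)D^{(l)}(u-c)\Delta x$. The same relation for $D$, multiplied by $\frac1k\nabla$, gives $D^{(k)}(u)x=\frac1k\nabla D_0(u)D^{(l)}(u-c)\Delta x$. This proves \eqref{st1}.

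Now let $\hat y=e_1\wedge y$, the product being taken in the exterior factor, and let $z=\alpha D^{(l)}(u-c)y$. The second relation \eqref{F1} and the definition of a vacuum sector give $T^{(k)}(u)\hat y=e_1\wedge z$. Since $\nabla\hat y=0$, equation \eqref{F3} implies
\[
T^{(k)}(u)T_0(u)\hat y=\Pi_kT_0(u)(e_1\wedge z)=T_0(u)(e_1\wedge z)+\frac1k\,\Delta\bigl(e_1\wedge\nabla D_0(u)z\bigr).
\]
The $e_1$-component of this equation in the space $0$ is \eqref{st2}.

By lemma~\ref{L-G} we may take $y=G_l\phi$. We also take $x=\frac1l\nabla D_0(u)G_l\phi$. Adding \eqref{st1} and \eqref{st2} we obtain $T^{(k)}(u)\omega_k\phi=\Gamma_kD^{(l)}(u-c)Y_l\phi$. As $\sE$ commutes with $\Gamma_k$, this gives \eqref{ind} for $l+1$. \qed
\vspace{2mm}

Let $G^{[p]}$ be the map $G$ built from the matrix $D^{[p]}$ of \eqref{Dp}. It sends $V'^{\otimes p}\otimes\Omega$ to $V'^{\otimes(p+1)}\otimes\Omega$, and the new factor receives the label $p+1$.

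\begin{prop}\label{P-mult}
Let $\phi\in\Omega$ and $\alpha_p=a(u_p)\prod_{j<p}f(u_j,u_p)$. Then, as meromorphic functions of $\bu$,
\begin{equation}\label{mult}
\cB(\bu)\phi=\bb(\bu)\;G^{[n-1]}(u_n,\alpha_n)\cdots G^{[1]}(u_2,\alpha_2)\,G^{[0]}(u_1,\alpha_1)\,\phi .
\end{equation}
\end{prop}

{\sl Proof}. We use induction on $n$, for all models at once. The case $n=1$ is proposition~\ref{P-one}, so let $n\ge2$. We may assume that $u_j-u_k\notin c\mathbb Z$ for $j\ne k$, and that $T$ is regular on the sets $Z_k=\{u_k,u_k-c,\dots,u_k-(N-2)c\}$. We work in the product space of lemma~\ref{L-sep}.

The right hand side of \eqref{mult} lies in $\cM_{(1,\dots,1)}$. So does the left hand side. Indeed, for every $k$ it equals $\cB(u_k)\cB(\bu_k)\phi$, and all terms of \eqref{Bmin} have degree $1$. The induction hypothesis and part (ii) of the lemma show that it contains only types with $\sum m_l=n$ and $m_l\le1$ for $l\ne k$. By part (i), the types that occur do not depend on $k$. Hence all $m_l$ equal $1$.

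Let $U$ be the span of the vectors $X\psi$ of part (ii) with $k=n$ and $r<n-1$. The lemma gives $U\cap\cM_{(1,\dots,1)}=0$. It is therefore enough to prove \eqref{mult} modulo $U$.

The space $U$ is invariant under the entries of $T(w)$ for $w\in Z_n$. For such $w$ and for $F\in V'^{\otimes(n-1)}\otimes\Omega$ we have, modulo $U$,
\begin{equation}\label{modU}
T_{i1}(w)\bb(\bu_n)F=\delta_{i1}\,a(w)f(\bu_n,w)\,\bb(\bu_n)F,\qquad D_0(w)\bb(\bu_n)F=\bb(\bu_n)D^{[n-1]}_0(w)F .
\end{equation}
To see this, move the entries to the right by \eqref{exch} and \eqref{Cb}. Every term not displayed in \eqref{modU} is a monomial with distinct arguments from $\{w\}\cup\bu_n$ that misses an element of $\bu_n$. The last relation \eqref{exch} brings $\bb(w)$, if present, to the left, so the term lies in $U$.

By \eqref{modU}, the vectors $\bb(\bu_n)F$ behave in the quotient by $U$ as a vacuum sector at all points of $Z_n$. The proof of proposition~\ref{P-one} for $u=u_n$ uses only this property and algebraic relations among the entries at these points. It therefore applies in the quotient, and gives
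\[
\cB(u_n)\bb(\bu_n)F=\bb_n(u_n)\bb(\bu_n)\,G^{[n-1]}(u_n,\alpha_n)F\mod U .
\]
Together with the induction hypothesis this proves \eqref{mult}. \qed

\section{Twist transformation}\label{S-Tw}

The operator $\widetilde\cB$ depends on $\kappa$ only through $\xi$. For this reason it will be enough to consider upper triangular $\kappa$ with unit diagonal. Such a twist preserves the vacuum vector and the functions $\lambda_k$.

\begin{prop}\label{P-tw}
Let $\kappa$ be upper triangular with unit diagonal, and let $\bt$ be an admissible solution of \eqref{BE}. Then the Bethe vectors of $T$ and $\widetilde T$ with parameters $\bt$ are equal.
\end{prop}

For models with global $\gl_N$ symmetry this is the well-known highest weight property of on-shell vectors. The proof below adapts the usual computation to models without this symmetry.
\vspace{2mm}

{\sl Proof}. We use induction on $N$, the case $N=1$ being trivial. The matrix $\kappa$ is a product of matrices of the following two kinds.

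First let $\kappa=1\oplus\kappa'$, and put $S=\kappa'^{\otimes n}$. Then $\widetilde\bb(\bu)=\bb(\bu)S^{-1}$. The invariance of $R$ gives $\widetilde D^{[n]}_0=S\,\kappa'_0D_0^{[n]}\kappa_0'^{-1}S^{-1}$. Since $S$ fixes $e_2^{\otimes n}$, the induction hypothesis shows that the vector $F$ in \eqref{BV} is replaced by $SF$. Thus $\BV(\bt)$ does not change.

Next let $\kappa=1+s\,e_1\otimes\eta$, where $\eta$ is a covector vanishing on $e_1$. This twist does not affect the action of $A$ and $D$ on $\cH_2$, so $F$ does not change, while
\[
\widetilde\bb=\bb+s\,\eta\,(D-A)+O(s^2).
\]
These twists form a one-parameter group. Hence it suffices to show that $\Theta=\frac{d}{ds}\widetilde\bb(\bu)F\big|_{s=0}$ vanishes in every model.

We apply lemma~\ref{L-sep} with $Z_k=\{u_k\}$. By \eqref{exch}, $\Theta=\sum_k\Theta_k$, where $\Theta_k$ consists of monomials with the arguments $\bu_k$. This decomposition is unique and the Bethe vector is symmetric in $\bu$, so it is enough to consider $\Theta_n$. Only the variation of the leftmost factor contributes to it:
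\begin{equation}\label{Theta}
\Theta_n=\bb(\bu_n)\,\eta_n\Bigl(D_n^{[n-1]}(u_n)-\lambda_1(u_n)f(\bu_n,u_n)\Bigr)F .
\end{equation}
By \eqref{eig}, $F$ is an eigenvector of $\tr D^{[n]}(z)$ with eigenvalue $\tau(z)-\lambda_1(z)f(\bu,z)$. At $z=u_n$ the operator has residue $cD_n^{[n-1]}(u_n)$. The eigenvalue has residue $c\lambda_1(u_n)f(\bu_n,u_n)$, because $\tau$ is regular there. Thus \eqref{Theta} vanishes. \qed

\section{Factorization formula}\label{S-Fac}

It remains to choose $\phi$ in \eqref{mult} so that the product of the maps $G^{[p]}$ yields the vector $F$ of \eqref{BV}. This is a question about the block $D$ alone. Let $\hat\cB_2(v)$ and $\check\cB_2(v)$ be the operators of proposition~\ref{P-B} for this block.

\begin{prop}\label{P-G}
Let $M\ge2$ and $d=\dim\Omega<\infty$. Suppose that, for generic $u$, the operator $D_0(u)$ is invertible on $V'\otimes\Omega$ and $\cB_2(u)$ is invertible on $\Omega$. Then
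\begin{align}
\det\hat\cB_2(v)&=f(v,u)^{dM(M-1)/2}\bigl(\det\cB_2(v)\bigr)^M,\label{Ga}\\
\hat\cB_2(v)\,G(u,\alpha)&=G\bigl(u,\alpha f(v,u)\bigr)\,\cB_2(v).\label{Gb}
\end{align}
If $\chi\in\Omega$ belongs to a vacuum sector of $D$ with eigenvalue $\lambda(u)\not\equiv0$, then
\begin{equation}\label{Gc}
G(u,\lambda(u))\;\cB_2(u)^{-1}\cB_2(u-c)^{-1}\,\cB_3(u-c)\,\chi=e_2\otimes\chi .
\end{equation}
\end{prop}

{\sl Proof}. These are identities of meromorphic functions, so we take $u$ and $v$ generic. Write $f=f(v,u)$, and let $\sD$ be $D(u)$ acting in $V'\otimes\Omega$. In the spirit of \cite{MN}, we generate this space by powers of $\sD$. Put
\[
W_j=\ve\Omega+\sD\ve\Omega+\dots+\sD^{j-1}\ve\Omega,\qquad W_0=0 .
\]
By \eqref{inter}, $f\hat\cB_2(v)\sD=\sD\hat\cB_2(v)$ modulo $W_1$, and $\hat\cB_2(v)\ve=f^{M-1}\ve\cB_2(v)$. Induction on $j$ gives
\begin{equation}\label{tri}
\hat\cB_2(v)\,\sD^j\ve=f^{M-1-j}\,\sD^j\ve\,\cB_2(v)\mod W_j .
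\end{equation}

Let $j\le M-1$. By \eqref{tri}, $\hat\cB_2(v)$ preserves $W_j$. Its eigenvalues there have the form $f^i\beta$, where $i\ge1$ and $\beta$ is an eigenvalue of $\cB_2(v)$. By \eqref{inter}, the same is true of $\check\cB_2(v)$ on $\sD W_j$, whereas on $W_1$ this operator has the eigenvalues $\beta$. Now let $v\to u$. The numbers $\beta$ stay bounded and away from zero, while $f\to\infty$. So the two spectra are disjoint for $v$ near $u$, and $W_1\cap\sD W_j=0$. It follows that $\dim W_{j+1}=d+\dim W_j$, and
\begin{equation}\label{dec}
V'\otimes\Omega=\ve\Omega\oplus\sD\ve\Omega\oplus\dots\oplus\sD^{M-1}\ve\Omega .
\end{equation}
Equation \eqref{Ga} now follows from \eqref{tri}.

For $x=\sum_{j<M}\sD^j\ve x_j$ put $\zeta x=x_{M-1}$. Then
\begin{equation}\label{zeta}
\zeta\,\hat\cB_2(v)=\cB_2(v)\,\zeta,\qquad \zeta\,G(u,\alpha)=\cB_2(u-c).
\end{equation}
The first equation is a consequence of \eqref{tri}. For the second, \eqref{Glead} and \eqref{Geq} show by induction on $i$ that the coefficient of $\alpha^{M-1-i}$ in $G$ equals $\sD^i\ve\cB_2(u-c)$ modulo $W_i$.

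A solution of $(\sD-\alpha)x\equiv0$ is determined by $\zeta x$. Indeed, if $x\ne0$ and $\zeta x=0$, then $x\in W_{j+1}\setminus W_j$ for some $j\le M-2$. By \eqref{dec}, $(\sD-\alpha)x$ then lies outside $W_{j+1}$, and so outside $W_1$.

Now \eqref{inter} and \eqref{Geq} give
\[
(\sD-\alpha f)\,\hat\cB_2(v)G(u,\alpha)\equiv\check\cB_2(v)(\sD-\alpha)G(u,\alpha)\equiv0 .
\]
Thus both sides of \eqref{Gb} solve $(\sD-\alpha f)x\equiv0$. By \eqref{zeta} they have the same image under $\zeta$, so they are equal.

We turn to \eqref{Gc}. The vector $e_2\otimes\chi$ is an eigenvector of $\sD$ with eigenvalue $\lambda(u)$. Since $\cB_2(u-c)$ is invertible, the same uniqueness property shows that $e_2\otimes\chi=G(u,\lambda(u))\psi$ for some $\psi\in\Omega$. By \eqref{Gb} and \eqref{Glead},
\begin{equation}\label{lim1}
\lim_{v\to u}f^{1-M}\,\hat\cB_2(v)(e_2\otimes\chi)=\lambda(u)^{M-1}\,\ve\,\cB_2(u-c)\cB_2(u)\psi .
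\end{equation}

We compute this limit a second time. Let $\Omega'$ be the vacuum sector of $D$ containing $\chi$. Then $e_2\otimes\Omega'$ is a vacuum sector of $\hat D(v)=D(v)R(v,u)$ with eigenvalue $\lambda(v)f$. On it the entries of $\hat D$ with $i,j\ge3$ act as those of $D$, and
\[
\hat D_{2j}(v)(e_2\otimes\chi')=e_2\otimes D_{2j}(v)\chi'+g(v,u)\lambda(v)\,e_j\otimes\chi',\qquad j\ge3,\quad\chi'\in\Omega' .
\]
Apply proposition~\ref{P-one} to $\hat D$. By \eqref{Glead}, the map $G$ appearing there has leading term $(\lambda(v)f)^{M-2}\ve\cB_3(v-c)$. Hence the limit \eqref{lim1} equals $\lambda(u)^{M-1}\ve\,\cB_3(u-c)\chi$. Comparing the two values gives $\cB_2(u-c)\cB_2(u)\psi=\cB_3(u-c)\chi$, which is \eqref{Gc}. \qed

\begin{thm}\label{T-main}
Let $N\ge2$ and $\dim\cH_2<\infty$. Let $\bt$ be an admissible solution of the Bethe equations \eqref{BE}, and let $\xi\in V$ with $\xi_N\ne0$. Suppose that for $k=2,\dots,N-1$ and $t\in\bt^{k-1}$ the operators $\cB_k^\xi(t)$ and $\cB_k^\xi(t-c)$ are invertible on $\cH_k$. Then
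\begin{equation}\label{main2}
\BV(\bt)=\cX_1\cX_2\cdots\cX_N\vac,\qquad
\cX_k=\frac{\cB^\xi_k(\bt^{k})\;\cB^\xi_k(\bt^{k-2}-c)}{\cB^\xi_k(\bt^{k-1})\;\cB^\xi_k(\bt^{k-1}-c)},
\end{equation}
where $\cX_k$ acts in $\cH_k$. For $\xi=e_N$ the equations \eqref{BE} with $k=N-1$ are not needed.
\end{thm}

{\sl Proof}. We first take $\xi=e_N$ and use induction on $N$. For $N=2$ formula \eqref{main2} is the definition \eqref{BV}. Let $N\ge3$ and $\bu=\bt^1$. If $\bu$ is empty, the statement is the induction hypothesis for $D$, so let $n\ge1$.

Denote by $\cB_2^{[p]}$ the Sklyanin operator of $D^{[p]}$, with $\Omega=\cH_2$. We check that proposition~\ref{P-G} applies to each $D^{[p]}$. The quantum determinant of $D$ acts on $\cH_2$ as a nonzero function. By the second relation \eqref{F1}, $D_0(u)$ is then invertible for generic $u$, and so is $D_0^{[p]}(u)$. The operator $\cB_2(u)$ is invertible at $u=u_1$, hence generically. By \eqref{Ga}, the same holds successively for all $\cB_2^{[p]}(u)$. Equations \eqref{Ga} and \eqref{adm} show moreover that $\cB_2^{[p]}(u_q)$ and $\cB_2^{[p]}(u_q-c)$ are invertible for $q>p$. All operators used below are regular by \eqref{adm}.

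The induction hypothesis for $D^{[n]}$ gives the vector $F$ of \eqref{BV} in the form
\[
F=\cB_2^{[n]}(\bt^2)\,\bigl(e_2^{\otimes n}\otimes\chi\bigr),\qquad
\chi=\frac{\cB_3(\bt^3)}{\cB_3(\bt^2)\,\cB_3(\bt^2-c)}\;\cX_4\cdots\cX_N\vac\in\cH_3 .
\]
For $p=0,\dots,n$ let $\bw=\{u_{p+1},\dots,u_n\}$ and
\begin{equation}
\phi_p=\frac{\cB_2^{[p]}(\bt^2)}{\cB_2^{[p]}(\bw)\,\cB_2^{[p]}(\bw-c)}\,\Bigl(e_2^{\otimes p}\otimes\cB_3(\bw-c)\chi\Bigr).
\end{equation}
Thus $\phi_0=\cX_2\cdots\cX_N\vac$ and $\phi_n=F$. We claim that
\begin{equation}\label{step}
G^{[p-1]}(u_p,\alpha_p)\,\phi_{p-1}=\phi_p,\qquad p=1,\dots,n .
\end{equation}

Since $f(u,w)f(w-c,u)=1$, the Bethe equation for $u_p$ can be written as
\begin{equation}
\alpha_p=\mu_p\;\frac{f(\bt^2,u_p)}{f(\bw,u_p)\,f(\bw-c,u_p)},\qquad \mu_p=\lambda_2(u_p)\prod_{j<p}f(u_p,u_j).
\end{equation}
The $f$-functions in the fraction are exactly those produced by \eqref{Gb}. Therefore
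\[
G^{[p-1]}(u_p,\alpha_p)\,\frac{\cB_2^{[p-1]}(\bt^2)}{\cB_2^{[p-1]}(\bw)\,\cB_2^{[p-1]}(\bw-c)}
=\frac{\cB_2^{[p]}(\bt^2)}{\cB_2^{[p]}(\bw)\,\cB_2^{[p]}(\bw-c)}\,G^{[p-1]}(u_p,\mu_p).
\]
The number $\mu_p$ is the eigenvalue at $u_p$ of the vacuum sector $e_2^{\otimes(p-1)}\otimes\cH_3$ of $D^{[p-1]}$. By \eqref{Gc}, the map $G^{[p-1]}(u_p,\mu_p)$ absorbs the three factors of $\phi_{p-1}$ that depend on $u_p$ and adds one factor $e_2$. This proves \eqref{step}. Proposition~\ref{P-mult} now gives $\cB(\bu)\phi_0=\bb(\bu)F$, which is \eqref{main2}. The last set of Bethe equations was not used.

Now let $\xi$ be arbitrary with $\xi_N\ne0$. The product in \eqref{main2} is homogeneous in $\xi$ of degree
\[
\sum_{k=1}^N(N-k+1)(n_k-2n_{k-1}+n_{k-2})=0 ,
\]
so we may set $\xi_N=1$. Choose an upper triangular $\kappa$ with unit diagonal such that $\kappa^{-1}e_N=\xi$. By \eqref{Hk}, the block $(\widetilde T_{ij})_{i,j\ge k}$ acts on $\cH_k$ as the same block of $T$ conjugated by the corresponding block of $\kappa$. Hence $\widetilde T$ has the same spaces $\cH_k$, and $\widetilde\cB_k=\cB_k^\xi$ on them. By the case already proved, the right hand side of \eqref{main2} is the Bethe vector of $\widetilde T$. By proposition~\ref{P-tw} it equals $\BV(\bt)$. \qed
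\vspace{2mm}

To see what the invertibility hypothesis requires, take any finite-dimensional highest weight representation of the Yangian, with boundary twist $\mathrm{diag}(z_1,\dots,z_N)$. Up to a scalar factor, $\cB_k^\xi(u)$ is rational and tends at infinity to $\xi_k\cdots\xi_N\prod_{k\le i<j}(z_i-z_j)$. Suppose that $z_2,\dots,z_N$ are distinct and $\xi_2\cdots\xi_N\ne0$. Then the hypothesis only asks the Bethe parameters to avoid a finite set, determined by the model and by $\xi$.

Finally, consider models in which $T_{ij}(u)\vac=K_{ij}\vac$ for $i,j\ge2$, with a constant upper triangular matrix $K$. The function $\lambda_1$ is arbitrary and $\cH$ may be infinite-dimensional. This class contains the compact and non-compact chains with highest weights $(s,0,\dots,0)$. Put $K_k=(K_{ij})_{i,j\ge k}$, $\xi_{(k)}=(\xi_k,\dots,\xi_N)$, and
\[
\beta_k=\det\bigl(K_k^{N-k}\xi_{(k)},\dots,K_k\xi_{(k)},\xi_{(k)}\bigr).
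\]

\begin{cor}
In such a model let $\xi=\kappa^{-1}e_N$ and $\beta_2\ne0$. Then for every admissible solution of \eqref{BE}
\begin{equation}\label{cor}
\widetilde\cB(\bt^1)\vac=\prod_{k=2}^N\beta_k^{\,2n_{k-1}-n_k-n_{k-2}}\;\BV(\bt),\qquad n_0=n_N=0 .
\end{equation}
For $K=\mathrm{diag}(z_2,\dots,z_N)$ the coefficient equals $\prod_{i=2}^N\bigl(\xi_i\prod_{j>i}(z_i-z_j)\bigr)^{n_1+n_{i-1}-n_i}$.
\end{cor}

{\sl Proof}. Here $\cH_k=\mathbb C\vac$ for $k\ge2$, and $\cB_k^\xi(u)$ acts on it as $\beta_k$. The condition $\beta_2\ne0$ means that $\xi_{(2)}$ is a cyclic vector of $K$. It stays cyclic in every quotient, so all $\beta_k$ are nonzero, including $\beta_N=\xi_N$. Theorem~\ref{T-main} gives \eqref{cor}. For diagonal $K$ the $\beta_k$ reduce to Vandermonde determinants. \qed
\vspace{2mm}

For $N=2$ we have $\xi_2=\kappa_{11}$, and the coefficient is that of \eqref{gl2}. For $N=3$ and $\xi=e_3$ it is $K_{23}^{2n_1-n_2}$. This agrees with \cite{LS} once their Bethe vector is normalized as in \eqref{BV}.

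\section*{Conclusion}

The identity \eqref{gl2} of \cite{BS} and the one-operator formula \eqref{conj} are both special cases of the factorization \eqref{main2}. In a general representation each level of the nesting contributes one fraction of commuting operators. In symmetric representations all fractions but the first are numbers. This explains why the auxiliary Bethe parameters enter \eqref{conj} only through the Bethe equations.

Some cases remain outside the theorem. Propositions~\ref{P-B}--\ref{P-tw} do not need $\dim\cH_2<\infty$, but the decomposition \eqref{dec} was obtained by counting dimensions, and we have not proved \eqref{main2} without this assumption. The formula also says nothing when a denominator is degenerate, as happens for $N\ge3$ in a finite-dimensional chain with no boundary twist. We have not addressed the completeness of the Bethe vectors.

\appendix

\section{Proof of lemma~\ref{L-sep}}\label{A-sep}

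We first construct the family. Let $\ell_{ij}(w)=\delta_{ij}+g(w,x)\se_{ji}$ act in the irreducible $\gl_N$-module with highest weight $(\sigma,0,\dots,0)$, where $\sigma\in\mathbb C$. This is a monodromy matrix. Let $\nu$ be the highest vector and $\nu^*$ the dual weight covector. Put $s(w)=(w-x+\sigma c)/(w-x)$. For $i,j\ge2$,
\[
\ell_{11}\nu=s\nu,\quad \ell_{i1}\nu=0,\quad \ell_{ij}\nu=\delta_{ij}\nu,\qquad
\nu^*\ell_{11}=s\nu^*,\quad \nu^*\ell_{1j}=0,\quad \nu^*\ell_{ij}=\delta_{ij}\nu^* .
\]
Let $\ell'$ be the same matrix with $(x,\sigma)$ replaced by $(x-\sigma c,-\sigma)$, so that $s$ is replaced by $1/s$. The monodromy matrix $T'=\ell\,T\,\ell'$ has the vacuum sector $\nu\otimes\Omega\otimes\nu'\cong\Omega$, with the same $a$ and $D$. The map $\pi=\nu^*\otimes1\otimes\nu'^*$ is the identity on $\Omega$ and satisfies
\begin{equation}\label{scale}
\pi\,T'_{1j}(w)=s(w)\,T_{1j}(w)\,\pi,\qquad j\ge2 .
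\end{equation}
Our family consists of all matrices obtained from $T$ by finitely many such steps, with $x,\,x-\sigma c\notin Z$. Starting from any member, further steps realize \eqref{scale} for every rational $s$ that has $s(\infty)=1$ and no zeros or poles in $Z$.

To prove (i), suppose that $\sum_\mm\Psi_\mm=0$ with $\Psi_\mm\in\cM_\mm$. Only finitely many derivatives occur in this sum. Take any nonzero numbers $s_1,\dots,s_n$. By Hermite interpolation we can choose $s$ such that $s-s_k$ vanishes at each point of $Z_k$ to an order higher than all these derivatives. Then \eqref{scale} gives $\sum_\mm s_1^{m_1}\cdots s_n^{m_n}\Psi_\mm=0$ in any chosen factor of the product. As the $s_k$ are arbitrary, each $\Psi_\mm$ vanishes.

To prove (ii), first replace the arguments $w_1,\dots,w_q$ of $X$ by nearby distinct points. Move the entries of $A$ and $D$ to the right by the first two relations \eqref{exch}, and the entries $T_{i1}$ by
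\begin{equation}\label{Cb}
[T_{i1}(z),T_{1j}(w)]=g(z,w)\bigl(A(w)T_{ij}(z)-A(z)T_{ij}(w)\bigr),\qquad i,j\ge2 .
\end{equation}
By induction on the number of creation operators, $X\psi$ becomes a sum of products of $r+\deg X$ operators $T_{1j}$, $j\ge2$, applied to vectors of $\Omega$. In each product the arguments are distinct elements of $\{w_1,\dots,w_q,u_{k_1},\dots,u_{k_r}\}$. The vectors of $\Omega$ are obtained from $\phi$ by means of $a$, $D$ and rational coefficients. They are therefore the same for all members of the family.

Near the original point the coefficients can have poles only at $w_i=w_j$. Multiply the identity by a polynomial $Q(w_1,\dots,w_q)$ that clears them. Apply a partial derivative of the lowest order that does not annihilate $Q$ at the original point, and evaluate there. The left hand side becomes a nonzero multiple of $X\psi$. The right hand side becomes a sum of monomials of the required types. \qed

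\section{Proof of proposition~\ref{P-B}}\label{A-B}

We regard $L_l=L_l(v,u)$ of \eqref{F2} as a monodromy matrix with spectral parameter $v$ and quantum space $\Lambda^lV$. Its fused matrix $L_l^{(k)}$ acts in $\Lambda^kV\otimes\Lambda^lV$. Let $\sE_1$ and $\sE_2$ denote $\sE$ in these two factors. Put $\rho_l=f(v,u-lc)$ and, for fixed $l$, $X_k=\sE_1L^{(k)}_{l+1}(v-c,u)$. We claim that for $0\le k,l\le N-1$
\begin{equation}\label{four}
\sE_1\sE_2\,L_l^{(k)}=X_k\,\sE_2=\sE_2\,L_l^{(k+1)}\sE_1=\rho_l^{-1}L_{l+1}^{(k+1)}\,\sE_1\sE_2 .
\end{equation}

Each of these maps raises the total number of factors $e_N$ by two. So it suffices to compare them on vectors that do not contain $e_N$. There the first two expressions involve only entries with indices less than $N$. They agree because $\se_{ji}$ commutes with $\sE$ for $i,j<N$, and because $L_{l+1}(v-c,u)$ and $L_l(v,u)$ have the same denominator.

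For the other two expressions use the second line of \eqref{minor}. In the third, place the column $N$ first. Since $\sE\,\se_{Ni}=0$, we have $\sE_2(L_l)_{iN}=\delta_{iN}\sE_2$, and we obtain the first expression. In the fourth, place the column $N$ last. Since $\se_{Ni}\sE=\delta_{iN}\sE$, we have $(L_{l+1})_{iN}\sE_2=\delta_{iN}\rho_l\sE_2$, and we obtain the second expression. This proves \eqref{four}.

For $k=N-1$ the first expression contains the quantum determinant of the block of $L_l$ with indices less than $N$, acting in the irreducible module $\Lambda^l\mathbb C^{N-1}$. Its value on the highest vector gives
\begin{equation}\label{qd}
\sE_1\sE_2L_l^{(N-1)}=q_l\,\sE_1\sE_2,\qquad q_l=\rho_0\rho_1\cdots\rho_{l-1}.
\end{equation}

Let $\hat\cB_{(l)}$ and $\check\cB_{(l)}$ be the Sklyanin operators of $TL_l$ and $L_lT$ at the point $v$:
\begin{align*}
\hat\cB_{(l)}&=\sE_1T^{(N-1)}L_l^{(N-1)}\,\sE_1\cdots\sE_1T^{(1)}L_l^{(1)}\,\sE_1,\\
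\check\cB_{(l)}&=\sE_1L_l^{(N-1)}T^{(N-1)}\,\sE_1\cdots\sE_1L_l^{(1)}T^{(1)}\,\sE_1 .
\end{align*}
We move $\sE_2$ through these products by \eqref{four} and \eqref{qd}. Each of the three expressions in
\begin{equation}\label{three}
\sE_2\,\hat\cB_{(l)}=q_l^{-1}\,\sE_2\,\check\cB_{(l)}=\rho_l^{1-N}\,\hat\cB_{(l+1)}\,\sE_2
\end{equation}
then turns into $\sE_1T^{(N-1)}X_{N-2}T^{(N-2)}\cdots X_1T^{(1)}X_0\sE_2$, so they are equal. In addition, \eqref{F2} says that $T^{(l)}(u)$ intertwines the monodromy matrices $TL_l$ and $L_lT$. Hence
\begin{equation}\label{TB}
T^{(l)}(u)\,\hat\cB_{(l)}=\check\cB_{(l)}\,T^{(l)}(u).
\end{equation}
We have $L_0=1$ and $L_1=R$. Therefore \eqref{three} for $l=0,1$ and \eqref{TB} for $l=1$ give three of the relations \eqref{inter}. The remaining one, $\check\cB\ve=\ve\cB$, follows from $\sE_1L_1^{(k)}\sE_2=\sE_2\sE_1$. This is the first equality of \eqref{four} at $l=0$, with $v$ shifted by $c$.

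We pass to commutativity. Equations \eqref{three} and \eqref{TB} imply
\[
\hat\cB_{(l+1)}\;\sE_2T^{(l)}(u)=\rho_l^{N-1}q_l^{-1}\;\sE_2T^{(l)}(u)\;\hat\cB_{(l)} .
\]
The ordered product of the maps $\sE_2T^{(l)}(u)$ over $l=0,\dots,N-1$ is $\cB(u)$. Also $\hat\cB_{(0)}=\cB(v)$, and $\hat\cB_{(N)}$ is a scalar multiple of $\cB(v)$ because $L_N$ is scalar. Thus $\cB(v)\cB(u)=\gamma\,\cB(u)\cB(v)$, where the rational function $\gamma$ does not depend on the model. A constant matrix $T$ with cyclic vector $e_N$ has $\cB\ne0$, so $\gamma=1$.

It remains to reverse the order of the minors. Put $R^{kl}=L^{(k)}_l(u,u)$ for $0\le k<l\le N$. This operator is a restriction of the product of the matrices $L_l(u-ic,u)$ with $0\le i<k$. These are regular and invertible, since $\sum\se_{ij}\otimes\se_{ji}$ has no eigenvalues other than $1$ and $-l$. So $R^{kl}$ is invertible. By \eqref{F2}, $R^{kl}T^{(k)}T^{(l)}=T^{(l)}T^{(k)}R^{kl}$, where all arguments equal $u$.

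Let $\mathcal R_{[p,q]}$ be the product of the $R^{kl}$ with $p\le k<l\le q$, ordered lexicographically from right to left. Then $\mathcal R=\mathcal R_{[1,N-1]}$ acts in $\mathcal W=\Lambda^1V\otimes\dots\otimes\Lambda^{N-1}V$, and
\begin{equation}\label{rev}
\mathcal R\;T^{(1)}\cdots T^{(N-1)}=T^{(N-1)}\cdots T^{(1)}\;\mathcal R .
\end{equation}
The map $\mathcal K=\sE^{\otimes N}$ sends $\Lambda^0V\otimes\mathcal W$ to $\mathcal W\otimes\Lambda^NV$, so we may regard it as an operator in $\mathcal W$. The sum \eqref{Bmin} equals $\tr_{\mathcal W}\bigl(\mathcal K\,T^{(N-1)}\cdots T^{(1)}\bigr)$, and the reversed sum equals $\tr_{\mathcal W}\bigl(\mathcal K\,T^{(1)}\cdots T^{(N-1)}\bigr)$.

By \eqref{four} at $v=u$, the operator $\mathcal R_{[1,N]}\mathcal K$ is a nonzero multiple of $\mathcal K\,\mathcal R_{[0,N-1]}$. The factors $R^{0l}$ and $R^{kN}$ are nonzero scalars. Hence $\mathcal R^{-1}\mathcal K\mathcal R$ is a constant multiple of $\mathcal K$. By \eqref{rev}, the two traces differ by this constant, and the same constant matrix $T$ as above shows that it equals $1$. \qed

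\end{document}
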